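\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\et}{\eta}
\newcommand{\ch}{\chi}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\rh}{\rho}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
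\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[An elementary proof of the Lin--Phillips theorem]
{An elementary proof of the Lin--Phillips theorem
on minimal homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Phillips proved that the crossed product $A$
of an infinite finite dimensional compact metric space
by a minimal homeomorphism has tracial rank zero,
provided that $K_0 (A)$ maps onto a dense subset of $\Aff (T (A)).$
We give a short self-contained proof.
A Fredholm determinant turns the hypothesis into a supply of maps
from the space to the circle.
The projections required by the definition of tracial rank zero,
and the partial isometry which shows that the remainder is small,
are then given by explicit formulas.
The proof uses no orbit breaking subalgebras,
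no vector bundle theory,
and no regularity or classification theorems.
\end{abstract}

\maketitle

\section{Introduction}

The crossed products by minimal homeomorphisms
of the Cantor set~\cite{Pt}
and by irrational rotations~\cite{EE}
were among the first C*-algebras of dynamical origin
to be brought within Elliott's classification program.
Lin and Phillips found a theorem which covers both.
Let $h$ be a minimal homeomorphism
of an infinite compact metric space $X$ of finite covering dimension,
and set $A = C^* (\Z, X, h).$
Write $\Aff (T (A))$ for the continuous real affine functions
on the tracial state space of $A,$
and $\rh_A \colon K_0 (A) \to \Aff (T (A))$
for the pairing with traces.
Theorem~4.6 of~\cite{LP} says that if $\rh_A$ has dense range,
then the simple unital C*-algebra $A$ has tracial rank zero
and satisfies the Universal Coefficient Theorem.
Such crossed products are therefore classified
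by their scaled ordered K-theory~\cite{Ln2}.
We give an elementary proof of the Lin--Phillips theorem,
in its full generality (Theorem~\ref{TM} below).

The original proof passes through
the orbit breaking subalgebra $A_{\{ y \}},$
a direct limit of recursive subhomogeneous algebras.
It depends on the theorems of~\cite{Ph1} and~\cite{Ph2}
on stable rank, comparison, and existence of projections
in such limits,
on the isomorphism $K_0 (A_{\{ y \}}) \cong K_0 (A),$
and on a general position theorem of Kulesza~\cite{Kl}.
Later work provides other routes.
Toms and Winter~\cite{TW} showed that $A$
has finite nuclear dimension and absorbs the Jiang--Su algebra,
and this can now also be obtained from
Rokhlin dimension~\cite{HWZ}
or from almost finiteness~\cite{Kr}, \cite{KS}.
Density of the range of $\rh_A$
then gives real rank zero by~\cite{Rr}.
To reach tracial rank zero one needs a further structure theorem,
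such as the one in~\cite{Wn} (applied to $A_{\{ y \}}$)
or the classification theory completed in~\cite{TWW}.
See~\cite{Gd} for a recent account
of classifiability of crossed products.
These routes prove much more,
but they are short only when the general theory is taken for granted.

The proof given here verifies the definition directly.
Apart from elementary C*-algebra theory and measure theory,
the argument for tracial rank zero uses two classical facts:
the basic properties of the Fredholm determinant,
and the existence of an embedding of $X$ in some $\R^d.$
It does not use the small boundary property.
Nor does it require knowing beforehand that any algebra has
real rank zero, stable rank one, or strict comparison.

To explain the idea,
call $g \in C (X, \R)$ a rotation function if
$v \circ h = \exp (2 \pi i g) v$
for some continuous $v \colon X \to S^1.$
The hypothesis implies that rotation functions are dense in $C (X, \R),$
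even among the functions vanishing outside a given open set $U.$
This is the only use we make of K-theory.
Given such a function with $0 \leq g < 1,$
lay intervals of lengths $g (h^n (x)),$ for $n \in \Z,$
end to end along the real line.
The number $v (x)$ marks a coset of $\Z$ on the same line.
Each mark selects the interval in which it falls,
and therefore selects a visit of the orbit of $x$ to $U.$
Thickening the marks makes the selection continuous in $x,$
and produces a projection in $A$ which lives over $U$
and has the same traces as $g.$
We put these projections on the bases of Rokhlin towers,
obtaining a finite dimensional algebra,
and we close up the towers by a rotation inside this algebra.
Finally, the overlaps of two systems of intervals
give an element of $A$ which moves the remainder
into a prescribed hereditary subalgebra.

Several of the ingredients have a history.
Lemma~\ref{Det} is a version, for all invariant measures at once,
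of Exel's description of the traces of $K_0$-classes
by rotation numbers~\cite{Ex}.
The unitary in its proof comes from the exponential map
of the Pimsner--Voiculescu Toeplitz extension~\cite{PV};
compare the treatment of gap labelling in~\cite{KZ}.
Lemma~\ref{Move} is a real valued form of an argument
of Glasner and Weiss~\cite{GW}.
Our projections generalize those of Rieffel~\cite{Rf},
which Lin and Matui extended to products
of the Cantor set and the circle in Section~6 of~\cite{LM}.
Proposition~\ref{Comp} is related to
Niu's Cuntz comparison of open sets~\cite{Nu}.
Towers like those of Section~\ref{Sec:Tow}
are known to exist without any hypothesis on $K_0$
(see~\cite{Ld}, \cite{KS}, and~\cite{Nu}).
Our short construction uses shifted grids,
as in the work of Kolmogorov and Ostrand~\cite{Os},
and spreads their boundaries over a tower, in the spirit of~\cite{Ld}.
The matrix units in Section~\ref{Sec:TR},
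and the use of Berg's technique~\cite{Bg}, follow~\cite{LP}.
However, we apply the technique to a single orbit segment,
much as in~\cite{Pm},
and so need no cancellation of projections.
What appears to be new is the use of localized rotation functions
and overlap matrices in place of structure theory.

Section~\ref{Sec:Rot} treats rotation functions.
The two constructions with intervals are in Section~\ref{Sec:Pj},
and the towers are in Section~\ref{Sec:Tow}.
The theorem is proved in Section~\ref{Sec:TR}.

We use the following standard form of Lin's definition;
see Proposition~3.8 of~\cite{Ln1}.

\begin{dfn}\label{DTR0}
A simple unital C*-algebra $A$ has {\emph{tracial rank zero}}
if, given a finite set $\cF \subset A,$ a number $\ep > 0,$
and a nonzero $c \in A_+,$
one can find a finite dimensional C*-subalgebra $D \subset A,$
with identity $p,$ such that:
\begin{itemize}
\item[(1)]
$\| p a - a p \| < \ep$ for $a \in \cF.$
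\item[(2)]
$\dist (p a p, D) < \ep$ for $a \in \cF.$
\item[(3)]
There is $s \in A$ with $s^* s = 1 - p$ and $s s^* \in \overline{c A c}.$
\end{itemize}
\end{dfn}

(In the arXiv version of~\cite{LP},
condition~(3) is misprinted with $p$ in place of $1 - p.$
The proofs there use $1 - p.$)

\section{Rotation functions}\label{Sec:Rot}

In this section we fix notation
and translate the hypothesis on $K_0 (A)$
into a statement about functions on $X.$

\begin{ntn}\label{Ntn}
Throughout, $X$ is an infinite compact metric space,
$h \colon X \to X$ is a minimal homeomorphism,
and $A = C^* (\Z, X, h).$
Thus $A$ is generated by $C (X)$ and a unitary $u$
with $u f u^* = f \circ h^{-1}.$
Let $E \colon A \to C (X)$
be the canonical faithful conditional expectation.
Let $\cM$ be the weak* compact set
of $h$-invariant Borel probability measures on $X.$
For $\mu \in \cM$ we write $\mu (f) = \int_X f \, d \mu,$
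and we let $\ta_{\mu}$ be the tracial state $\mu \circ E.$

Two functions in $C (X, \R)$ are {\emph{cohomologous}}
if they differ by $\kp \circ h - \kp$ for some $\kp \in C (X, \R).$
They then have the same integral for each $\mu \in \cM.$
Note that $f \circ h^n$ is cohomologous to $f$ for all $n \in \Z.$
The sums $S_n f,$ for $n \in \Z,$ are defined by
$S_0 f = 0$ and $S_{n + 1} f = S_n f + f \circ h^n.$

For a nonempty open set $U \subset X,$
minimality provides an integer $R (U)$ such that
any $R (U)$ consecutive points of an orbit include a point of $U.$
In particular, if $f \in C (X)$ is nonnegative and not zero,
then $S_n f \to \pm \infty$ uniformly as $n \to \pm \infty,$
and $\mu (f) > 0$ for all $\mu \in \cM.$
\end{ntn}

\begin{rmk}\label{Mat}
For $x \in X,$ let $a \mapsto a_x$
be the representation of $A$ on $l^2 (\Z)$ given on the standard basis by
$u_x \dt_n = \dt_{n + 1}$ and $f_x \dt_n = f (h^n (x)) \dt_n.$
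These representations are jointly faithful,
so identities, inequalities, and norm estimates can be checked in them.
The operator $E (a)_x$ is the diagonal part of $a_x.$

A finite sum $a = \sum_{| j | \leq w} u^j f_j,$ with $f_j \in C (X),$
will be called a Laurent polynomial.
Its matrix entries $a_x (m, n) = f_{m - n} (h^n (x))$ satisfy:
\begin{itemize}
\item[(1)]
$a_x (m, n)$ is continuous in $x.$
\item[(2)]
$a_{h (x)} (m, n) = a_x (m + 1, \, n + 1).$
\item[(3)]
$a_x (m, n) = 0$ for all $x$ whenever $| m - n | > w.$
\end{itemize}
Conversely, any family of matrices with these properties, for some $w,$
comes from a Laurent polynomial:
take $f_j (x) = a_x (j, 0).$
\end{rmk}

\begin{dfn}
A function $g \in C (X, \R)$ is a {\emph{rotation function}}
if there is a continuous map $v \colon X \to S^1,$
called a {\emph{phase}} for $g,$
such that $v \circ h = \exp (2 \pi i g) v.$
\end{dfn}

The rotation functions form an additive group.
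It contains each $\kp \circ h - \kp,$
with phase $\exp (2 \pi i \kp).$

Recall (Chapter~IV of~\cite{GK})
that the Fredholm determinant $\det (W)$ is defined
when $W - 1$ is of trace class.
It is multiplicative, invariant under unitary conjugation,
continuous for the trace norm,
and of absolute value $1$ on unitaries.
Along a path of such unitaries which is $C^1$ in trace norm,
$\frac{d}{d t} \det (W) = \Tr (W' W^{-1}) \det (W).$

\begin{lem}\label{Det}
For every $\om \in K_0 (A)$ there is a rotation function $g$
such that $\rh_A (\om) (\ta_{\mu}) = \mu (g)$ for all $\mu \in \cM.$
\end{lem}

\begin{proof}
We may assume that $\om$ is the class of a projection in $M_l (A).$
Choose a selfadjoint matrix $a$ of Laurent polynomials
at distance less than $\frac{1}{4}$ from this projection.
Then $\om = [e]$ for the spectral projection
\[
e = \frac{1}{2 \pi i} \int_{| \ld - 1 | = 1/2} (\ld - a)^{-1} \, d \ld.
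\]
The function $g = \sum_{k = 1}^l E (e_{k, k})$
has the required integrals.
We construct a phase for it.

Regard $M_l (A)$ as a subalgebra of the C*-algebra of all
bounded *-strongly continuous families, indexed by $X,$
of operators on $l^2 (\Z) \otimes \C^l.$
The trace norm continuous families of trace class operators
form an algebraic ideal $\cJ$ in this algebra,
and $\cJ$ is a Banach bimodule for the supremum of the trace norms.
Let $P_n$ be the projection onto the coordinates $m \in \Z$ with $m < n,$
regarded as a constant family.
By Remark~\ref{Mat}, we have $[P_n, a] \in \cJ.$
Integrating the identity
\[
[P_n, \, (\ld - a)^{-1}] = (\ld - a)^{-1} [P_n, a] (\ld - a)^{-1}
\]
gives $[P_n, e] \in \cJ.$
So the selfadjoint element $T_n = e P_n e$ satisfies
\[
T_n - T_n^2 = e P_n (1 - e) [P_n, e] \in \cJ.
\]
Since $\exp (2 \pi i \ld) - 1$ is the product of $\ld - \ld^2$
and an entire function,
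$\exp (2 \pi i T_n)$ is in $1 + \cJ.$
Therefore $v_n (x) = \det ( \exp (2 \pi i T_{n, x}))$
defines a continuous map $v_n \colon X \to S^1.$
The operators $T_{0, h (x)}$ and $T_{1, x}$ are conjugate by the shift,
so $v_1 = v_0 \circ h.$

Fix $x.$
The operator $T_{1, x} - T_{0, x} = e_x (P_1 - P_0) e_x$
has finite rank and trace $g (x).$
The path $W (t) = \exp (i t T_{1, x}) \exp (- i t T_{0, x})$
has $W (0) = 1$ and
\[
W' (t) = i \exp (i t T_{1, x}) (T_{1, x} - T_{0, x}) \exp (- i t T_{0, x}).
\]
Hence $W - 1$ is $C^1$ in trace norm,
and $\Tr (W' W^{-1}) = i g (x).$
It follows that
\[
v_0 (h (x)) v_0 (x)^{-1} = \det (W (2 \pi)) = \exp (2 \pi i g (x)).
\qedhere
\]
\end{proof}

\begin{lem}\label{Move}
Let $U \subset X$ be open and nonempty, and let $\gm > 0.$
Suppose that $f \in C (X, \R)$
satisfies $0 < \mu (f) < \gm / R (U)$ for all $\mu \in \cM.$
Then $f$ is cohomologous to a function $f' \in C (X, \R)$
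with $0 \leq f' \leq \gm \ch_U.$
\end{lem}

\begin{proof}
Set $R = R (U).$
For some $n \geq 1,$ the function $f_0 = \frac{1}{n} S_n f$
takes all its values in $(0, \gm / R).$
Otherwise, choose for each $n$ a point $x_n$ where this fails.
A weak* limit point of the uniform probability measures on
$\{ x_n, h (x_n), \ldots, h^{n - 1} (x_n) \}$
is then a measure $\mu \in \cM$ with $\mu (f) \not\in (0, \gm / R).$

Let $\psi_0, \ldots, \psi_{R - 1}$ be a partition of unity
subordinate to the cover of $X$ by
$U, h^{-1} (U), \ldots, h^{- (R - 1)} (U).$
Set $f' = \sum_{j = 0}^{R - 1} (\psi_j f_0) \circ h^{- j}.$
Each term lies between $0$ and $(\gm / R) \ch_U,$
and $f'$ is cohomologous to $f_0,$ hence to $f.$
\end{proof}

\begin{prp}\label{Dense}
Suppose that $\rh_A$ has dense range.
Let $b \in C (X, \R),$ let $U \subset X$ be open and nonempty,
and let $\gm > 0.$
Then there is a rotation function $g$
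with $b \leq g \leq b + \gm \ch_U.$
\end{prp}

\begin{proof}
Approximate the affine function $\ta \mapsto \ta (b) + \gm / (2 R (U))$
by an element of the range of $\rh_A.$
Lemma~\ref{Det} gives a rotation function $g_0$ with
$0 < \mu (g_0 - b) < \gm / R (U)$ for all $\mu \in \cM.$
Apply Lemma~\ref{Move} to $g_0 - b,$ obtaining $f'.$
Then $g = b + f'$ is cohomologous to $g_0,$
so is a rotation function.
\end{proof}

\section{Projections in the transformation group C*-algebra}\label{Sec:Pj}

In this section we construct projections from rotation functions,
and prove a comparison result for their complements.
No hypothesis on $\dim (X)$ or on $\rh_A$ is needed.

Let $f \in C (X)$ be nonnegative and not zero.
For $x \in X$ and $n \in \Z,$ set
\[
I_n^f (x) = [S_n f (x), \, S_{n + 1} f (x)].
\]
For fixed $x,$ these intervals cover $\R$ and have disjoint interiors.
Their lengths are $| I_n^f (x) | = f (h^n (x)),$ which may be zero,
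and
\begin{equation}\label{Shift}
I_n^f (h (x)) = I_{n + 1}^f (x) - f (x).
\end{equation}
For $\xi \in l^2 (\Z),$ we write $\xi \xi^*$ for the operator
$\zt \mapsto \langle \zt, \xi \rangle \xi.$

\begin{dfn}
A projection $q \in A$ is {\emph{elementary}} if, for every $x \in X,$
the range of $q_x$ has an orthonormal basis
consisting of vectors with disjoint finite supports.
A projection $q \in A$ is {\emph{supported in}} a set $U \subset X$
if $q_x \dt_n = 0$ whenever $h^n (x) \not\in U.$
\end{dfn}

If $q$ is elementary and supported in $U,$
then $u^j q u^{- j}$ is elementary and supported in $h^j (U).$
Finitely many elementary projections supported in disjoint sets
are mutually orthogonal, and their sum is elementary.

\begin{prp}\label{Proj}
Let $U \subset X,$ let $0 < \gm < 1,$
and let $g$ be a nonzero rotation function
with $0 \leq g \leq (1 - \gm) \ch_U.$
Then there is an elementary projection $q \in A,$ supported in $U,$
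such that $\ta_{\mu} (q) = \mu (g)$ for all $\mu \in \cM.$
\end{prp}

\begin{proof}
Let $v$ be a phase for $g.$
The set $\Lambda (x) = \{ t \in \R \colon \exp (2 \pi i t) v (x) = 1 \}$
is a coset of $\Z,$
and $\Lambda (h (x)) = \Lambda (x) - g (x).$
For $t \in \Lambda (x),$
define a unit vector $\xi_{x, t} \in l^2 (\Z)$ by
\[
\xi_{x, t} (n)
 = \gm^{- 1/2} \big| I_n^g (x) \cap [t, \, t + \gm] \big|^{1/2}.
\]
An interval of length at most $1 - \gm$ cannot meet
two of the intervals $[t, \, t + \gm]$ in sets of positive length.
So, for fixed $x,$ these vectors have disjoint supports.
The supports lie in $\{ n \colon h^n (x) \in U \}.$
If $m < n$ belong to the same support,
then $S_{n - m - 1} g (h^{m + 1} (x)) \leq \gm,$
which bounds $n - m$ independently of $x$ and $t.$

The projections
\[
q_x = \sum_{t \in \Lambda (x)} \xi_{x, t} \xi_{x, t}^*
\]
therefore satisfy condition~(3) of Remark~\ref{Mat}.
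They satisfy~(2) by~(\ref{Shift}) and the formula for $\Lambda (h (x)).$
They satisfy~(1) because, locally in $x,$
we can write $\Lambda (x) = \te (x) + \Z$ with $\te$ continuous,
and only finitely many terms contribute to a given matrix entry.
So they define an elementary projection $q \in A$ supported in $U.$

Let $\ph \colon \R \to \R$ be $\gm^{-1}$ times
the characteristic function of $[0, \gm] + \Z.$
Since $\ph - 1$ has period $1$ and mean zero,
there is $\psi \in C (S^1, \R)$ with
$\psi (\exp (2 \pi i s)) = \int_0^s (\ph - 1)$ for all $s \in \R.$
If $v (x) = \exp (2 \pi i s),$ then $\Lambda (x) = \Z - s,$ and
\[
E (q) (x) = q_x (0, 0) = \int_s^{s + g (x)} \ph
 = g (x) + \psi (v (h (x))) - \psi (v (x)).
\]
Thus $E (q)$ is cohomologous to $g,$ and $\ta_{\mu} (q) = \mu (g).$
\end{proof}

\begin{exa}
Let $h$ be rotation of $S^1$ by $2 \pi \te,$
with $\te \in (0, 1)$ irrational.
The constant $\te$ is a rotation function, with phase $v (\zt) = \zt.$
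For $\gm < \min (\te, \, 1 - \te),$
each $\xi_{x, t}$ is supported on at most two consecutive integers,
and $q$ is a Rieffel projection of trace $\te,$ as in~\cite{Rf}.
\end{exa}

The complement of an elementary projection
is controlled by a function on $X.$

\begin{lem}\label{Lag}
If $q \in A$ is an elementary projection,
then $1 - q \leq 2 E (1 - q).$
\end{lem}

\begin{proof}
Fix $x.$
Both sides are block diagonal,
the blocks being the supports of the basis vectors for the range of $q_x$
and the remaining single points of $\Z.$
At the latter, the inequality reads $1 \leq 2.$
If $\xi$ is one of the basis vectors
and $\zt$ is any vector on its support,
then Lagrange's identity gives
\[
\| \zt \|^2 - | \langle \zt, \xi \rangle |^2
 = \sum_{m < n} | \xi (m) \zt (n) - \xi (n) \zt (m) |^2
 \leq 2 \sum_n \big( 1 - | \xi (n) |^2 \big) | \zt (n) |^2.
\]
This is the required inequality on that block.
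\end{proof}

\begin{prp}\label{Comp}
For every nonzero $c \in A_+$ there is $\et \in (0, 1)$
with the following property.
If $q \in A$ is an elementary projection
and $\ta_{\mu} (q) > 1 - \et$ for all $\mu \in \cM,$
then there is $s \in A$
with $s^* s = 1 - q$ and $s s^* \in \overline{c A c}.$
\end{prp}

\begin{proof}
Scale $c$ so that $\| E (c) \| = 3,$
and choose a selfadjoint Laurent polynomial
$a = \sum_{| j | \leq w} u^j f_j$ with $\| a - c \| < 1.$
Since $h$ has no periodic points,
there is a nonempty open set $V$ on which $E (a) > 2$
and such that $h^j (V) \cap V = \varnothing$ for $1 \leq j \leq w.$
The compression of $a_x$ to
$H_x = l^2 ( \{ n \colon h^n (x) \in V \} )$
is diagonal, with entries greater than $2.$
Hence
\begin{equation}\label{Big}
\langle c_x \zt, \zt \rangle \geq \| \zt \|^2
\qquad {\mbox{for all $x \in X$ and $\zt \in H_x.$}}
\end{equation}
Set $\et = 1 / (6 R (V)).$

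Let $q$ be as in the statement, and set $r = 1 - q$ and $f = 6 E (r).$
We may assume that $r \neq 0.$
Then $0 < \mu (f) < 1 / R (V)$ for all $\mu \in \cM.$
By Lemma~\ref{Move}, there is $\kp \in C (X, \R)$ such that
the function $f' = f + \kp \circ h - \kp,$ which is not zero,
satisfies $0 \leq f' \leq \ch_V.$
Define
\[
J_n (x) = \kp (x) + I_n^{f'} (x)
\qquad {\mbox{and}} \qquad
z_x (m, n) = \big| I_m^f (x) \cap J_n (x) \big|^{1/2}.
\]
We check the conditions of Remark~\ref{Mat}.
Condition~(1) is clear.
Condition~(2) follows from~(\ref{Shift}),
which also gives $J_n (h (x)) = J_{n + 1} (x) - f (x).$
The left endpoint of $J_n (x)$ is $S_n f (x) + \kp (h^n (x)),$
so the endpoints of $J_n (x)$ are within $\| \kp \|$
of those of $I_n^f (x).$
Since $S_j f \to \infty$ uniformly, (3) follows.
We have thus defined an element $z \in A.$

Column $n$ of $z_x$ vanishes unless $h^n (x) \in V.$
So the range of $z_x^*$ lies in $H_x,$
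and~(\ref{Big}) gives $z c z^* \geq z z^*.$
Next, $z_x z_x^*$ is the strong sum of the positive operators $\zt \zt^*$
as $\zt$ runs through the columns of $z_x.$
If $J_n (x) \subset I_m^f (x),$
then column $n$ is $| J_n (x) |^{1/2} \dt_m.$
The intervals $J_n (x)$ cover $\R$ and have length at most $1,$
so those contained in $I_m^f (x)$
have total length at least $f (h^m (x)) - 2.$
Discarding the columns which do not arise in this way for any $m,$
we get $z z^* \geq f - 2.$
Finally, $f \geq 3 r$ by Lemma~\ref{Lag}.
Therefore
\[
r z c z^* r \geq r (3 r - 2) r = r.
\]
So $y = c^{1/2} z^* r$ has $y^* y$ invertible in $r A r,$
and we can take $s = y (y^* y)^{- 1/2}.$
\end{proof}

\section{Rokhlin towers}\label{Sec:Tow}

We need towers with small levels
which nearly fill $X$ for all invariant measures simultaneously.
The first step is to pull back a tower from an irrational rotation.

\begin{lem}\label{One}
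Suppose that $\rh_A$ has dense range.
Let $N \geq 2$ be an integer and let $\et \in (0, 1).$
Then there is an open set $B \subset X$ such that
$B, h (B), \ldots, h^{N - 1} (B)$ are disjoint
and $N \mu (B) > 1 - \et$ for all $\mu \in \cM.$
\end{lem}

\begin{proof}
Choose an irrational number $\af$ with $1 - \et < N \af < 1,$
and let $\Gamma$ be the arc $\{ \exp (2 \pi i t) \colon 0 < t < \af \}.$
By Proposition~\ref{Dense},
there are rotation functions $g_n,$ with phases $v_n,$
such that $\af \leq g_n \leq 1 / N$ and $g_n \to \af$ uniformly.
Set $B_n = v_n^{-1} (\Gamma).$
For $1 \leq j < N,$ we have
$v_n \circ h^j = \exp (2 \pi i S_j g_n) v_n$
and $\af \leq S_j g_n \leq 1 - \af.$
So $h^j (B_n) \cap B_n = \varnothing.$

Suppose that for every $n$ there is $\mu_n \in \cM$
with $N \mu_n (B_n) \leq 1 - \et.$
Let $\nu_n$ be the image of $\mu_n$ under $v_n.$
For $\psi \in C (S^1),$ invariance of $\mu_n$ gives
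\[
\int_X \psi (v_n) \, d \mu_n
 = \int_X \psi \big( \exp (2 \pi i g_n) v_n \big) \, d \mu_n.
\]
So every weak* limit point of the $\nu_n$
is invariant under rotation by $2 \pi \af,$
and hence is normalized Lebesgue measure.
Since $\Gamma$ is open,
$\liminf_n \mu_n (B_n) = \liminf_n \nu_n (\Gamma) \geq \af.$
This contradicts $N \af > 1 - \et.$
So some $B_n$ has the required properties.
\end{proof}

The next lemma is the only place where the dimension of $X$ is used.

\begin{lem}\label{Grid}
Suppose that $X$ has finite covering dimension
and that $\rh_A$ has dense range.
Let $N \geq 2$ be an integer, let $\et \in (0, 1),$ and let $\gm > 0.$
Then there are nonempty open sets $U_1, \ldots, U_l \subset X$ such that:
\begin{itemize}
\item[(1)]
The sets $h^j (U_k),$ for $1 \leq k \leq l$ and $0 \leq j < N,$
are disjoint and have diameter less than $\gm.$
\item[(2)]
$N \sum_{k = 1}^l \mu (U_k) > 1 - \et$ for all $\mu \in \cM.$
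\end{itemize}
\end{lem}

\begin{proof}
By the Menger--N\"{o}beling Theorem (Chapter~V of~\cite{HW}),
$X$ is homeomorphic to a subset of $\R^d$ with $d = 2 \dim (X) + 1.$
Identify $X$ with this subset.
Choose an integer $m > 2 d / \et,$
and apply Lemma~\ref{One} with $m N$ and $\et / 2,$ obtaining $B.$
By uniform continuity, there is $\ld > 0$ such that
$h^j (X \cap C)$ has diameter less than $\gm$
whenever $C$ is a cube of side $\ld$ and $0 \leq j < m N.$

For $0 \leq n < m,$ let $Z_n$ be the set of points of $\R^d$
having some coordinate in $\ld (\Z + n / m).$
The components of $\R^d \setminus Z_n$ are open cubes of side $\ld,$
and each point of $\R^d$ lies in at most $d$ of the sets $Z_n.$
Let $U_1, \ldots, U_l$ be the nonempty sets of the form
$h^{n N} (B \cap C),$
where $0 \leq n < m$ and $C$ is a component of $\R^d \setminus Z_n.$
Then~(1) holds, and for $\mu \in \cM$ we have
\[
N \sum_{k = 1}^l \mu (U_k)
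 = N \sum_{n = 0}^{m - 1} \mu (B \setminus Z_n)
 \geq N (m - d) \mu (B)
 > (1 - \et / 2)^2
 > 1 - \et.
\qedhere
\]
\end{proof}

\begin{cor}\label{Fill}
In the situation of Lemma~\ref{Grid},
there are elementary projections $q_k,$ supported in $U_k,$
such that $N \sum_{k = 1}^l \ta_{\mu} (q_k) > 1 - \et$
for all $\mu \in \cM.$
\end{cor}

\begin{proof}
For $n \geq 3,$ set
$b_{k, n} (x)
 = \min \big( 1 - \tfrac{2}{n}, \, n \dist (x, X \setminus U_k) \big).$
These functions are continuous and nonzero,
and they increase to $\ch_{U_k}$ as $n \to \infty.$
The open sets
\[
\Big\{ \mu \in \cM \colon
   N \sum_{k = 1}^l \mu (b_{k, n}) > 1 - \et \Big\}
\]
therefore increase to $\cM.$
By compactness, we can fix $n$ for which this set is all of $\cM.$
Proposition~\ref{Dense} gives rotation functions $g_k$ with
\[
b_{k, n} \leq g_k \leq b_{k, n} + \tfrac{1}{n} \ch_{U_k}
 \leq \big( 1 - \tfrac{1}{n} \big) \ch_{U_k}.
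\]
Apply Proposition~\ref{Proj} to each $g_k.$
\end{proof}

\section{The tracial rank of the crossed product}\label{Sec:TR}

It remains to close up the towers.
This is done by Berg's technique,
which in our situation is a statement about a single orbit segment.

\begin{lem}\label{Berg}
Let $\cF_0 \subset C (X, \R)$ be finite and let $\ep > 0.$
Then there is an integer $K \geq 1$ such that,
for every integer $N > 2 K$ and every $x \in X,$
there is a subspace $H \subset l^2 (\Z)$ with the following properties:
\begin{itemize}
\item[(1)]
$H$ is contained in the span of $\dt_0, \ldots, \dt_{N - 2},$
and contains $\dt_j$ for $K \leq j < N - K.$
\item[(2)]
For each $a \in \cF_0 \cup \{ u \}$ there is an operator $a'$ on $H$
with $\| a_x |_H - a' \| \leq \ep,$
which is selfadjoint if $a \in \cF_0$ and unitary if $a = u.$
\end{itemize}
\end{lem}

\begin{proof}
Choose an integer $L \geq \pi / (2 \ep).$
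Choose a nonempty open set $Y$ so small that
each $f \in \cF_0$ varies by at most $\ep$
on each of $Y, h (Y), \ldots, h^L (Y).$
Set $K = R (Y) + L.$

Given $N$ and $x,$ choose integers $s$ and $t$ with
$0 \leq s < R (Y)$ and $N - K \leq t < N - L$
such that $h^s (x)$ and $h^t (x)$ are in $Y.$
Then $s + L < K < t.$
Set $n = t - s,$ and define
\[
\zt_j = \begin{cases}
 \sin \big( \frac{\pi j}{2 L} \big) \dt_{s + j}
   + \cos \big( \frac{\pi j}{2 L} \big) \dt_{t + j} & 0 \leq j \leq L \\
 \dt_{s + j} & L \leq j \leq n.
\end{cases}
\]
The vectors $\zt_0, \ldots, \zt_{n - 1}$ are orthonormal,
their span $H$ satisfies~(1),
and $\zt_n = \dt_t = \zt_0.$
For $0 \leq j < n$ and $f \in \cF_0,$ set
\[
u' \zt_j = \zt_{j + 1}
\qquad {\mbox{and}} \qquad
f' \zt_j = f (h^{s + j} (x)) \zt_j.
\]
If $L \leq j < n,$ then $a_x \zt_j = a' \zt_j$
for all $a \in \cF_0 \cup \{ u \}.$
If $0 \leq j < L,$ then $u_x \zt_j - u' \zt_j$
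is supported in $\{ s + j + 1, \, t + j + 1 \}$
and has norm at most $\pi / (2 L) \leq \ep,$
while $f_x \zt_j - f' \zt_j$ is a multiple of $\dt_{t + j}$
of norm at most $\ep.$
For each $a,$ the errors for different $j$ are thus orthogonal,
and~(2) follows.
\end{proof}

\begin{thm}[Lin and Phillips]\label{TM}
Let $h$ be a minimal homeomorphism
of an infinite compact metric space $X$ of finite covering dimension,
and let $A = C^* (\Z, X, h).$
If $\rh_A \colon K_0 (A) \to \Aff (T (A))$ has dense range,
then $A$ is simple and unital, has tracial rank zero,
and satisfies the Universal Coefficient Theorem.
\end{thm}

\begin{proof}
Clearly $A$ is unital, and simplicity is standard.
(If an ideal contains a nonzero $c \in A_+,$
then by~(\ref{Big}) it contains $C_0 (V)$ for a nonempty open set $V,$
and so by minimality it contains $1.$)
By Theorem~1.17 of~\cite{RS},
the Universal Coefficient Theorem holds on a class
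which contains the separable commutative C*-algebras
and is closed under crossed products by $\Z.$
So it holds for $A.$

We verify Definition~\ref{DTR0}.
Conditions~(1) and~(2) there pass from a finite set
to any given *-polynomials in its elements,
with $\ep$ multiplied by a constant independent of $p$ and $D.$
So it suffices to take $\cF = \cF_0 \cup \{ u \},$
with $\cF_0 \subset C (X, \R)$ finite,
and to obtain these conditions with $5 \ep$ in place of $\ep.$

Let $\cF_0,$ $\ep,$ and $c$ be given.
Choose $K$ as in Lemma~\ref{Berg}
and $\et$ as in Proposition~\ref{Comp}.
Choose an integer $N > 4 K / \et,$
and choose $\gm > 0$ such that each $f \in \cF_0$
varies by at most $\ep$ on sets of diameter less than $\gm.$
Apply Lemma~\ref{Grid} and Corollary~\ref{Fill}
with $N,$ $\et / 2,$ and $\gm,$
obtaining $U_k$ and $q_k$ for $1 \leq k \leq l.$
The projections $q_{k, j} = u^j q_k u^{- j},$ for $0 \leq j < N,$
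are elementary and are supported in the disjoint sets $h^j (U_k).$
In particular, they are mutually orthogonal.
So there is a *-homomorphism
\[
\Phi \colon F = \bigoplus_{k = 1}^l M_N \longrightarrow A
\]
which sends the matrix unit $e_{i, j}^{(k)}$ to $u^i q_k u^{- j}$
for $0 \leq i, j < N.$

Let $M_N$ act on the span of $\dt_0, \ldots, \dt_{N - 1}.$
Choose $x_k \in U_k,$ and apply Lemma~\ref{Berg} to each $x_k.$
Let $e \in F$ be the direct sum of the projections
onto the resulting subspaces.
For $a \in \cF,$
let $a' \in e F e$ be the direct sum of the resulting operators,
and let $\widetilde{a} \in F$ be the direct sum of the compressions
of the operators $a_{x_k}$ to the span of $\dt_0, \ldots, \dt_{N - 1}.$
Thus $\| \widetilde{a} e - a' \| \leq \ep.$
Set
\[
p = \Phi (e) \qquad {\mbox{and}} \qquad D = \Phi (e F e).
\]

We have $u \Phi (e_{i, j}^{(k)}) = \Phi (e_{i + 1, j}^{(k)})$
for $i \leq N - 2,$
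and the last row of each summand of $e$ is zero.
So $u p = \Phi (\widetilde{u} e).$
For $f \in \cF_0,$ we have
\[
f \Phi (1) - \Phi (\widetilde{f})
 = \sum_{k = 1}^l \sum_{j = 0}^{N - 1}
     \big( f - f (h^j (x_k)) \big) q_{k, j}.
\]
In the representation at any $x \in X,$
the terms on the right live on the mutually orthogonal subspaces
$l^2 ( \{ n \colon h^n (x) \in h^j (U_k) \} ),$
and each has norm at most $\ep.$
Multiplying by $p,$ we get
$\| f p - \Phi (\widetilde{f} e) \| \leq \ep.$
Therefore
\[
\| a p - \Phi (a') \| \leq 2 \ep
\qquad {\mbox{for all $a \in \cF.$}}
\]
In particular, $\dist (p a p, D) \leq 2 \ep.$
We also have $\| p a - \Phi (a') \| \leq 2 \ep.$
For $a \in \cF_0,$ this follows by taking adjoints.
For $a = u,$ the element $w = \Phi (u')$ is a unitary in $D,$
and $p u - w = w (w - u p)^* u.$
Hence $\| p a - a p \| \leq 4 \ep$ for all $a \in \cF.$
This proves (1) and~(2) of Definition~\ref{DTR0}.

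For~(3), consider the elementary projection
\[
q = \sum_{k = 1}^l \sum_{j = K}^{N - K - 1} q_{k, j}.
\]
By Lemma~\ref{Berg}(1), we have $q \leq p.$
For every $\mu \in \cM,$
\[
\ta_{\mu} (q)
 = (N - 2 K) \sum_{k = 1}^l \ta_{\mu} (q_k)
 > (1 - \et / 2)^2
 > 1 - \et.
\]
Proposition~\ref{Comp} gives $s \in A$
with $s^* s = 1 - q$ and $s s^* \in \overline{c A c}.$
Since $1 - p \leq 1 - q$ and $\overline{c A c}$ is hereditary,
the element $s (1 - p)$ satisfies~(3).
\end{proof}

\begin{rmk}
The proof also works if finite dimensionality is replaced by
the small boundary property,
that is, by the existence of a base of open sets
whose boundaries are null for all $\mu \in \cM.$
Only Lemma~\ref{Grid} is affected.
Take $B$ as in Lemma~\ref{One}.
Cover $X$ by open sets $O_1, \ldots, O_l$ with null boundaries,
whose images under $h^j$ have diameter less than $\gm$
for $0 \leq j < N.$
Then use the nonempty sets among the
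$(B \cap O_k) \setminus \bigcup_{n < k} \overline{O_n}.$
This extension of the theorem is already known,
from~\cite{EN} and the structure theory mentioned in the introduction.

Some hypothesis of this kind is needed.
Theorem~A of the preprint~\cite{AGL} gives a minimal homeomorphism
whose crossed product has real rank zero,
so that $\rh_A$ has dense range,
but whose $K_0$-group is not weakly unperforated.
By~\cite{Ln1}, such an algebra does not have tracial rank zero.
\end{rmk}

\end{document}
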